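# Pedigree and genetic ancestry in biparental populations with a finite genome

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pedigree of a biparental population gives each ancestor a weight, which is its expected genetic contribution. We determine the law of its actual contribution when the genome has map length $L$. Our setting is a class of exchangeable populations of size $N$ that contains the Moran model and the diploid Wright–Fisher model. Put $\tau=\sigma^2\log(t\wedge N)/L$, where $t\to\infty$ is the number of generations and $\sigma^2$ is the offspring variance. Given the pedigree, an ancestor of weight $M$ contributes asymptotically a sum of Poisson$(M/\tau)$ exponential variables with mean $\tau$. Weights therefore describe the genome only when $L\gg\log(t\wedge N)$. When $L$ is of order $\log N$, the contributions are, given the pedigree, independent Feller diffusions in logarithmic time. In the Moran model, the number of ancestors who leave genetic material is equivalent to $\frac N2\cdot\frac{L}{L+\log(t\wedge N)}$. The corresponding Wright–Fisher formula answers a question of Gravel and Steel.

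## 1 Introduction

This article concerns the difference between being an ancestor in the pedigree of a population and being an ancestor of its genome.

With two parents per individual, a member of a remote generation is typically an ancestor of everybody or of nobody [5]. The pedigree also assigns it a *weight*, or reproductive value, which is the expected number of present-day copies of one of its genes. Coron and Le Jan [7] found the limiting law of these weights in the Moran model. They expected the weight to approximate the amount of genome actually transmitted when the genome consists of very many weakly correlated loci. Recent work on selection [6] rests on the same idealization. A real genome, however, is transmitted in a few long blocks, and a pedigree ancestor may leave no genetic material at all. It is then called a *ghost*. How far pedigree ancestors are genetic ancestors was already asked in the discussion [9] of [5].

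Weights in the Wright–Fisher model are studied in [8, 14]. For a single gene, Barton and Etheridge [3] found that the survival probability is proportional to the weight. For a block of map length $y<1$, Baird, Barton and Etheridge [2] obtained the survival probability $y/\log(yt)$ after $t$ generations, in a branching approximation. Wiuf and Hein [16] estimated the number of genetic ancestors of a chromosome in the diffusion limit, where the map length is $R/N$. Letting $N$ and then $R$ go to infinity, Lambert, Miró Pina and Schertzer [13] proved that the material sharing its ancestor with the leftmost locus has an exponential length on the scale $\log R$. In the same double limit, Foutel-Rodier and Schertzer [10] obtained the survival asymptotics of the branching approximation, an exponential limit law, and its genealogy in logarithmic time. The theorems of [10, 13] average over the pedigree and concern a short piece of chromosome.

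For whole genomes in a finite population, Gravel and Steel [11] proved that ghosts exist. They also proved that almost all ancestors end up as ghosts when the genome has finitely many sites. They left the continuous genome open, and noted that not even an approximate expression was known for the probability of leaving genetic material.

Here we find the asymptotic law of the genetic contribution *conditionally on the pedigree* (Theorem 1). The result holds at all large times and for all map lengths bounded below. It allows several chromosomes, crossover interference, overlapping generations and general family sizes. The model enters only through the weight of the ancestor and one parameter $\tau$. A transition takes place when $L$ is of order $\log N$, and Theorem 2 describes the dynamics in this window. The window is relevant to humans, for whom $L\approx35$ and $\log 10^4\approx 9$. Corollaries 1 and 2 count genetic ancestors and ghosts in the two classical models.

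The contribution $G$ of an ancestor is a martingale. After $t\ll N$ generations it is carried by blocks of length about $1/t$, so its quadratic variation grows at a rate proportional to $G/(Lt)$. We make this precise using only two-locus moments. We then show that stochastic integrals against $G$ are almost orthogonal to every function of the pedigree, which yields the conditional statements. Finally, a backward inequality shows that small contributions soon disappear, and this allows us to count ancestors.

## 2 Biparental model with recombination

The population consists of $N$ haploid individuals, labelled by $I=\{1,\dots,N\}$. At each step, $b$ of them are replaced by newborns, where $1\le b\le N$ is deterministic. Each newborn has two distinct parents in the current population. Let $\Phi_n$ record the replaced sites and the ordered pairs of parents at the step from time $n$ to time $n+1$. The $\Phi_n$ are i.i.d., with a law invariant under permutations of $I$. The *pedigree* is $\mathcal G=\sigma(\Phi_n,n\ge0)$.

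Put $\varepsilon=b/N$, so that $n$ steps make $\varepsilon n$ generations. Let $\nu_i$ be the number of newborns having $i$ as a parent at a given step. We assume that, for a fixed constant $C_0$,

$$\mathbb E\,\nu_1^4\le C_0\,\varepsilon .$$

The genome $\Gamma$ is a finite disjoint union of half-open intervals, the chromosomes. Each has length at least a fixed $\ell_0>0$, and their total length is $L$. The genome may depend on $N$. Loci on different chromosomes are at distance $\infty$.

Each newborn receives a *mask* $B\subset\Gamma$, a finite union of intervals $[x,x')$. It copies its first parent on $B$ and its second parent elsewhere. Masks are i.i.d. and independent of $\mathcal G$, and $B$ has the same law as $\Gamma\setminus B$. The *crossovers*, that is, the boundary points of $B$ inside chromosomes, have Lebesgue measure as their intensity. Two loci at distance $d$ are separated by $B$ with probability $r(d)$, where $r$ is a fixed function such that $r(\infty)=1/2$ and

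$$c_0(d\wedge1)\le r(d)\le d\wedge\tfrac12,\qquad r(d)=d+O(d^2),\qquad \int_0^\infty\big(\tfrac12-r(s)\big)\,ds<\infty ,$$

with $c_0>0$. Poisson crossovers, for which $r(d)=(1-e^{-2d})/2$, are an example.

Let $\omega_i$ be the number of copies, after one step, of the gene carried by $i$ at a given locus. The gene itself is counted if $i$ is not replaced. Then $\mathbb E\omega_1=1$, and we set

$$\sigma^2=\operatorname{Var}(\omega_1)/\varepsilon .$$

Conditioning on the step gives $\operatorname{Var}\omega_1\ge\mathbb E\nu_1/4=\varepsilon/2$. Also $\omega_1(\omega_1-1)\le2\nu_1^2$. Hence $1/2\le\sigma^2\le2C_0$. Our two main examples are the following.

* The **Moran model** of [7]. Here $b=1$, the two parents and the replaced individual form a uniform triple of distinct sites, and $\sigma^2=2$.
* The **diploid Wright–Fisher model** with $N'=N/2$ diploid individuals. Here $I$ labels the haploid genomes and $b=N$. At each step a uniform perfect matching groups them into diploids, and each newborn genome picks one pair, uniformly and independently, in random order. We have $\sigma^2=1-1/N$.

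The individuals of time $0$ are the *founders*. As in [7], let $A_n(i,j)$ be the probability, given $\mathcal G$, that a given gene of $i$ at time $n$ descends from founder $j$. The weight of $j$ is $M_n(j)=\sum_iA_n(i,j)$. Its *genetic contribution* is

$$G_n(j)=\frac1L\sum_{i\in I}\operatorname{Leb}\{x\in\Gamma:\text{ the gene of $i$ at locus $x$ and time $n$ descends from } j\}.$$

Let $\mathcal F_n$ be generated by the first $n$ steps and their masks.

**Lemma 1.** *For each $j$, $(G_n(j))_n$ and $(M_n(j))_n$ are $(\mathcal F_n)$-martingales, and $\mathbb E[G_n(j)\mid\mathcal G]=M_n(j)$.*

*Proof.* Each gene leaves on average one copy per step, independently of the past, so $G_n(j)$ is a martingale. Given $\mathcal G$, the lineage of a gene chooses a parent by a fair coin at each birth. Thus $A_n(i,j)$ does not depend on the locus, and the identity follows by integration. The identity also shows that $M_n(j)$ is a martingale. ∎

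Both martingales are bounded by $N$, so we may allow $n=\infty$. Let $K_n=\#\{j:G_n(j)>0\}$ be the number of *genetic ancestors*.

From now on $N\to\infty$, and the observation time $n=n_N\le\infty$ satisfies $\varepsilon n\to\infty$. Set

$$T=(\varepsilon n)\wedge N,\qquad \tau=\frac{\sigma^2\log T}{L},\qquad \psi_\tau(z)=\frac z{1+\tau z}.$$

The function $z\mapsto e^{-M\psi_\tau(z)}$ is the Laplace transform of a sum of Poisson$(M/\tau)$ independent exponential variables with mean $\tau$. Our main result is the following.

**Theorem 1.** *Let $z=z_N\ge0$ be such that $(1+\tau)z$ is bounded.*

*(i) We have*
$$\mathbb E\,\Big|\,\mathbb E\big[e^{-zG_n(1)}\mid\mathcal G\big]-e^{-M_n(1)\psi_\tau(z)}\Big|=o\Big(\frac1{1+\tau}\Big).$$

*(ii) For any $\mathcal G$-measurable $w_1,\dots,w_N\in[-1,1]$,*
$$\mathbb E\,\Big|\sum_jw_j\big(e^{-zG_n(j)}-e^{-M_n(j)\psi_\tau(z)}\big)\Big|=o\Big(\frac N{1+\tau}\Big).$$

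*(iii) If $\liminf\tau>0$, both statements also hold for $z=\infty$, with $e^{-\infty G}=\mathbf 1_{\{G=0\}}$ and $\psi_\tau(\infty)=1/\tau$. In particular, with errors measured in $L^1$,*
$$\mathbb P(G_n(1)>0\mid\mathcal G)=1-e^{-M_n(1)/\tau}+o(1/\tau),\qquad K_n=\sum_j\big(1-e^{-M_n(j)/\tau}\big)+o(N/\tau).$$

The errors in (iii) remain negligible compared with the main terms when $\tau\to\infty$, for instance when the genome is fixed. In the critical window we also obtain the joint dynamics.

**Theorem 2.** *Suppose that $\tau=\sigma^2\log N/L$ stays in a compact subset of $(0,\infty)$. Given $\mathcal G$, let $Y^1,Y^2,\dots$ be independent Feller diffusions, $dY=\sqrt{2\tau Y}\,d\mathsf B$ with $\mathsf B$ a Brownian motion, started from $Y^j_0=M_\infty(j)$. Fix $l$, finitely many times $u_q\in(0,\infty]$, and numbers $z_{jq}\ge0$. Then, in $L^1$,*
$$\mathbb E\Big[\exp\Big(-\sum_{j\le l,\,q}z_{jq}\,G_{\lceil N^{u_q}/\varepsilon\rceil}(j)\Big)\Big|\,\mathcal G\Big]-\mathbb E\Big[\exp\Big(-\sum_{j\le l,\,q}z_{jq}\,Y^j_{u_q\wedge1}\Big)\Big|\,\mathcal G\Big]\longrightarrow0 .$$

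In the two classical models these results give explicit formulas, with no restriction on $\tau$. A *pedigree ancestor* is a founder with descendants at time $n$, or at all times if $n=\infty$.

**Corollary 1.** *In the Moran model, in probability,*
$$K_n\sim\frac N2\cdot\frac L{L+\log T}.$$
*The proportion of ghosts among pedigree ancestors is $\frac{\log T}{L+\log T}+o(1)$. The empirical distribution of the positive values of $G_n(j)/(2+\tau)$ converges in probability to the exponential law with mean $1$.*

Let $W$ be the limit of $2^{-m}$ times the size of generation $m$ in a Poisson(2) Galton–Watson process. Its Laplace transform $\varphi$ satisfies $\varphi(2s)=e^{2(\varphi(s)-1)}$, with $\varphi'(0)=-1$ and $\varphi(\infty)\approx0.2032$.

**Corollary 2.** *In the Wright–Fisher model with $N'$ diploid individuals, let $t=t_{N'}\to\infty$. The number of individuals of generation $0$ who leave genetic material in generation $t$ is equivalent in probability to*
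$$N'\Big(1-\varphi\Big(\frac{2L}{\log(t\wedge N')}\Big)\Big).$$
*The proportion of ghosts in generation $0$ is $\varphi\big(2L/\log(t\wedge N')\big)-\varphi(\infty)+o(1)$. For a fixed genome, the proportion of genetic ancestors is equivalent to $2L/\log(t\wedge N')$.*

**Remark 1.** The approximation expected in [7], namely $G_n(1)-M_n(1)\to0$ in probability, holds if and only if $L/\log T\to\infty$. Sufficiency is contained in Lemma 2(c) below. Necessity follows from Theorem 1(iii), because $M_n(1)$ has mean $1$ and bounded variance.

**Remark 2.** Convergence should be slow, since the large parameter is a logarithm. For $L=36$ and $N'=t=2500$, Corollary 2 gives about $3\%$ of ghosts, whereas the simulations of [11] give $1.8\%$. For $N'=7\cdot10^9$ and $t=\infty$ it gives $68\%$ of genetic ancestors, whereas [11] extrapolates $69$ to $72\%$.

## 3 Proofs

Throughout, $N$ is large, $c$ and $C$ are positive constants independent of $N$, and $\|\cdot\|_1$ is the $L^1$ norm. We omit the index of founder $1$.

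Let $S_n(i)$ be the set of loci at which $i$ carries a gene of this founder at time $n$, and let $a_n(i)$ be its length. Set

$$X_n=\sum_ia_n(i)=LG_n,\qquad\Delta_n=X_{n+1}-X_n,\qquad Q_n=\sum_ia_n(i)^2 .$$

Put $Z_n(x,x')=\#\{i:x,x'\in S_n(i)\}$ and $Z_n(x)=Z_n(x,x)$. The symbol $\iint$ denotes integration over $(x,x')\in\Gamma^2$. Inside such an integral, $d$ is the distance between $x$ and $x'$, and $r=r(d)$. Thus $Q_n=\iint Z_n(x,x')$. For nonincreasing $f\ge0$,

$$\iint f(r)\le2L\int_0^1f(c_0s)\,ds+L^2f(c_0).\tag{1}$$

Let $y_n(i)=\nu_i/2-\mathbf 1_{\{i\text{ is replaced}\}}$, evaluated at step $n$. Averaging over the masks of that step gives

$$\mathbb E[\Delta_n\mid\mathcal F_n,\Phi_n]=\sum_iy_n(i)a_n(i).\tag{2}$$

Finally, define $\gamma=\sigma^2/(N-1)$, $\rho=1-\varepsilon(r+\gamma)$, and

$$D_n(x,x')=\frac{NZ_n(x,x')-Z_n(x)Z_n(x')}{N-1},\qquad v_m(r)=\frac{(\sigma^2-r)(1-\rho^m)}{r+\gamma}.$$

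Note that $0\le v_m(r)\le C\min\big(\varepsilon m,\,1/(r+\gamma)\big)$.

The next two lemmas are proved in the appendices. In both, $n$ is arbitrary, $t=\varepsilon n$ and $T_n=t\wedge N$.

**Lemma 2.**

*(a) $\mathbb E[(X_{n+m}-X_n)^2\mid\mathcal F_n]=\iint D_n(x,x')\,v_m(r)$.*

*(b) We have*
$$\mathbb EZ_n(x,x')\le e^{-rt}+\frac\gamma{r+\gamma},\qquad \mathbb E[Z_n(x)-Z_n(x,x')]\le rt,\qquad \|D_n(x,x')-Z_n(x,x')\|_1\le \frac{C(1+t)}N .$$

*(c) For $n\le\infty$, we have $\mathbb EG_n^2\le C+C\log(2+T_n)/L$ and $\mathbb E(G_n-M_n)^2\le C\log(2+T_n)/L$. If $m\le n$ and $1\le s=\varepsilon m\le N$, then*
$$\mathbb E(G_n-G_m)^2\le C\big(1+\log(T_n/s)\big)/L+Ce^{-c_0s}.$$

*(d) $\mathbb E(M_\infty-M_n)^2\le Ce^{-t/2}$ and $\mathbb E\sum_iA_n(i,1)^2\le e^{-t/2}+C/N$.*

*(e) $\mathbb E\big(\sum_i\alpha_iy_n(i)\big)^2\le C\varepsilon\sum_i\alpha_i^2$ for real $\alpha_i$. Moreover $\mathbb E[\Delta_n^2\mid\mathcal F_n]\le C\varepsilon Q_n$ and $\mathbb E[\Delta_n^4\mid\mathcal F_n]\le C\varepsilon Q_n^2$.*

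**Lemma 3.** *Let $J=[x,x')$ be an interval of length $\ell\le1/2$ in a chromosome. For $0<t\le N$,*
$$\mathbb P\big(S_n(i)\cap J\ne\emptyset\text{ for some }i\big)\le C\Big(\frac1t+\frac\ell{\log(e+\ell t)}\Big).$$
*For all $n$, we have $\mathbb P(G_n>0)\le CL/\log(2+T_n)$. The sets $S_n(i)$, $i\in I$, consist altogether of at most $CL(1+t)$ intervals on average.*

We return to the asymptotic setting of Section 2 and put $h=\log T$. If $\tau\to0$, Lemma 2(c) gives $\|G_n-M_n\|_1\to0$, and Theorem 1(i) and (ii) follow at once. Passing to subsequences, we may therefore assume in the proofs of both theorems that

$$\ell_0\le L\le Ch .$$

Then $1/(1+\tau)$ is of order $L/h$, and $\mathbb EX_m^2\le CLh$ for all $m\le n$.

Write $n(u)=\lceil T^u/\varepsilon\rceil$ and fix $0<u<u'<1$. Until the end of Lemma 6, constants may depend on $u$ and $u'$. For $T^u\le t\le2T^{u'}$,

$$t\iint\frac\gamma{r+\gamma}+tL^2e^{-c_0t}\le\frac{CL}{h^2}.\tag{3}$$

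Indeed, (1) bounds the first term by $CtL(L+\log N)/N$. This is at most $CLhT^{u'-1}$, because $T\le N$. The second term is smaller than any negative power of $h$.

We first show that the fluctuations of $X$ during this period are almost invisible in the pedigree.

**Lemma 4.** *If $g_m$ is $\mathcal F_m$-measurable and $|g_m|\le1$, then*
$$\Big\|\mathbb E\Big[\sum_{n(u)\le m<n(u')}g_m\Delta_m\,\Big|\,\mathcal G\Big]\Big\|_1\le CL\,T^{(u'-1)/2}.$$

*Proof.* Let $H$ be the sign of this conditional expectation, and let $H_m=\mathbb E[H\mid\mathcal F_m]$. Since the masks are independent of $\mathcal G$, $H_m$ is a function of $\Phi_0,\dots,\Phi_{m-1}$. The same is true of
$$\alpha_m(i)=\mathbb E[(H_{m+1}-H_m)\,y_m(i)\mid\mathcal F_m].$$
The martingale property and (2) give
$$\mathbb E[Hg_m\Delta_m]=\mathbb E[(H_{m+1}-H_m)g_m\Delta_m]=\mathbb E\Big[g_m\sum_ia_m(i)\alpha_m(i)\Big].$$
Since $\mathbb E[a_m(i)\mid\mathcal G]=LA_m(i,1)$, this is at most $L\,\mathbb E\sum_iA_m(i,1)|\alpha_m(i)|$.

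Next,
$$\sum_i\alpha_m(i)^2=\mathbb E\Big[(H_{m+1}-H_m)\sum_i\alpha_m(i)y_m(i)\,\Big|\,\mathcal F_m\Big].$$
By the Cauchy–Schwarz inequality and Lemma 2(e), it follows that
$$\sum_i\alpha_m(i)^2\le C\varepsilon\,\mathbb E[(H_{m+1}-H_m)^2\mid\mathcal F_m].$$
We have $\sum_m\mathbb E(H_{m+1}-H_m)^2\le1$. A second use of Cauchy–Schwarz therefore bounds the norm in the statement by
$$CL\Big(\sum_{n(u)\le m<n(u')}\varepsilon\,\mathbb E\sum_iA_m(i,1)^2\Big)^{1/2}.$$
Lemma 2(d) concludes the proof. ∎

We now cut this period into $p=\lceil\sqrt h\,\rceil$ stages of logarithmic length $\beta=(u'-u)h/p\le\sqrt h$. Set
$$n_k=n\big(u+k(u'-u)/p\big),\qquad\delta_k=X_{n_{k+1}}-X_{n_k},\qquad V_k=\mathbb E[\delta_k^2\mid\mathcal F_{n_k}].$$

**Lemma 5.** *Uniformly in $0\le k<p$,*
$$\|V_k-2\sigma^2\beta X_{n_k}\|_1\le CL.\tag{4}$$
*Moreover $\delta_k=\delta_k'+\delta_k''$, where both terms are $\mathcal F_{n_{k+1}}$-measurable and vanish on $\{X_{n_0}=0\}$, and*
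$$\mathbb E\delta_k'^2\le CLh^{1/2},\qquad\mathbb E\delta_k'^4\le CLh^2\log^2h,\qquad\mathbb E\delta_k''^2\le CLh^{-3/2}.\tag{5}$$

*Proof.* Put $m=n_{k+1}-n_k$, $t=\varepsilon n_k$ and $t'=\varepsilon m$, so that $\log(t'/t)=\beta+o(1)$. We start from $V_k=\iint D_{n_k}v_m(r)$ and make three replacements, using Lemma 2(b).

1. Replacing $D_{n_k}$ by $Z_{n_k}(x,x')$ costs at most $C(t/N)\iint v_m(r)$ in $L^1$. This is at most $CL$, by (3).
2. Discarding the pairs with $d>1/t$ costs at most
$$C\iint_{d>1/t}\frac{e^{-rt}}r+Ct'\iint\frac\gamma{r+\gamma}\le CL .$$
3. For $d\le1/t$, replacing $Z_{n_k}(x,x')$ by $Z_{n_k}(x)$ costs at most $\iint_{d\le1/t}rt\cdot C/r\le CL$.

We are left with $\int Z_{n_k}(x)F(x)\,dx$, where $F(x)=\int_{d\le1/t}v_m(r)\,dx'$. The range $d\le1/t'$ contributes $O(1)$ to $F$. For $1/t'\le d\le1/t$, the assumptions on $r$ give
$$\Big|v_m(r)-\frac{\sigma^2}d\Big|\le C\Big(1+\frac\gamma{d^2}+\frac{e^{-c_0dt'}}d\Big).$$
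The right side has a bounded integral over this range, since $\gamma t'\le C$. Hence $F(x)=2\sigma^2\beta+O(1)$, unless $x$ lies within $1/t$ of the end of a chromosome. The exceptional points have measure at most $CL/t$, and $F\le C\beta$ there. Since $\mathbb EZ_{n_k}(x)=1$, this proves (4). In particular $\mathbb E\delta_k^2\le C\beta L$.

For (5), let $\Lambda=(2/c_0)\log h$. Now let $m$ denote a step in $[n_k,n_{k+1})$, and put $t=\varepsilon m$. In $Q_m=\iint Z_m(x,x')$, the pairs with $d\le\Lambda/t$ contribute at most $2\Lambda X_m/t$. By Lemma 2(b) and (3), the contribution $Q_m^{\rm far}$ of the other pairs satisfies
$$\mathbb EQ_m^{\rm far}\le CL/(th^2).$$
Call the step *good* if $Q_m\le4\Lambda X_m/t$. This event belongs to $\mathcal F_m$. At any other step, $Q_m\le2Q_m^{\rm far}$.

Let $\delta_k'$ be the sum of the $\Delta_m$ over good steps, and $\delta''_k$ the sum over the others. By orthogonality, $\mathbb E\delta_k'^2\le\mathbb E\delta_k^2\le C\beta L$. By Lemma 2(e),
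$$\mathbb E\delta_k''^2\le CLh^{-2}\sum_m\frac1m\le CL\beta h^{-2}.$$
Burkholder's inequality [4] states that martingale differences $\xi_m$ satisfy
$$\mathbb E\Big(\sum\xi_m\Big)^4\le C\,\mathbb E\Big(\sum\mathbb E[\xi_m^2\mid\mathcal F_m]\Big)^2+C\sum\mathbb E\xi_m^4 .$$
Together with Lemma 2(e), Minkowski's inequality and $\mathbb EX_m^2\le CLh$, it gives
$$\mathbb E\delta_k'^4\le C\Lambda^2Lh\Big[\Big(\sum_m\frac1m\Big)^2+\sum_m\frac1{\varepsilon m^2}\Big]\le C\Lambda^2\beta^2Lh .\qquad∎$$

These two lemmas identify the transition kernel in logarithmic time.

**Proposition 1.** *Let $0\le z\le CL/h$, and let $\Xi$ be $\mathcal F_{n(u)}$-measurable with $|\Xi|\le1$. Then*
$$\Big\|\mathbb E\Big[\Xi\,\big(e^{-zG_{n(u')}}-e^{-\psi_{(u'-u)\tau}(z)\,G_{n(u)}}\big)\,\Big|\,\mathcal G\Big]\Big\|_1=o(L/h).$$

*Proof.* We may assume $z>0$. Define $\theta_k$ by $1/\theta_k=L/z+\sigma^2\beta(p-k)$. Then $L\theta_p=z$, $L\theta_0=\psi_{(u'-u)\tau}(z)$ and $\theta_k\le C/h$. Moreover
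$$\theta_{k+1}-\theta_k=\sigma^2\beta\theta_k\theta_{k+1}=\sigma^2\beta\theta_{k+1}^2+O(h^{-2}).$$

Put $E_k=\exp(-\theta_{k+1}X_{n_k})$. Taylor's formula, applied once in $X$ and once in $\theta$, gives
$$e^{-\theta_{k+1}X_{n_{k+1}}}-e^{-\theta_kX_{n_k}}=-\theta_{k+1}E_k\delta_k+\tfrac12\theta_{k+1}^2E_k\big(\delta_k^2-2\sigma^2\beta X_{n_k}\big)+R_k,\tag{6}$$
where
$$|R_k|\le C\min\big(h^{-3}|\delta_k|^3,\,h^{-2}\delta_k^2\big)+Ch^{-2}X_{n_k}+Ch^{-3}X_{n_k}^2 .$$
The minimum is at most $8h^{-3}|\delta_k'|^3+4h^{-2}\delta_k''^2$. By (5) and Cauchy–Schwarz, $\mathbb E|\delta_k'|^3\le CLh^{5/4}\log h$. Hence
$$\sum_k\|R_k\|_1\le CLh^{-5/4}\log h .$$

Consider the second term on the right of (6). By (5), $\|\delta_k^2-\delta_k'^2\|_1\le CLh^{-1/2}$. Together with (4), this allows us to replace $\delta_k^2-2\sigma^2\beta X_{n_k}$ by $\delta_k'^2-\mathbb E[\delta_k'^2\mid\mathcal F_{n_k}]$. The total cost in $L^1$ is at most $CpLh^{-2}\le CLh^{-3/2}$.

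After this replacement, these terms are martingale differences. By (5), their sum has second moment at most $CLh^{-3/2}\log^2h$. The sum vanishes unless $X_{n_0}>0$, an event of probability at most $CL/h$ by Lemma 3. By Cauchy–Schwarz, its $L^1$ norm is at most $CLh^{-5/4}\log h$.

Summing (6) over $k$, we have shown that
$$e^{-zG_{n(u')}}-e^{-\psi_{(u'-u)\tau}(z)G_{n(u)}}=-\sum_k\theta_{k+1}E_k\delta_k+o(L/h)\quad\text{in }L^1 .$$
After multiplication by $\Xi$, the sum has the form $\sum_m g_m\Delta_m$, where $g_m$ is $\mathcal F_m$-measurable and $|g_m|\le C/h$. Lemma 4 concludes the proof. ∎

The last ingredient is a concentration estimate.

**Lemma 6.** *Let $f_j=\exp(-\sum_qz_qG_{m_q}(j))$, where $q$ runs over a fixed finite set, $m_q\le n(u')$ and $0\le z_q\le CL/h$. Let $w_j\in[-1,1]$ be measurable for a $\sigma$-field $\mathcal G'\supset\mathcal G$ that is independent of the masks. Then*
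$$\Big\|\sum_jw_j\big(f_j-\mathbb E[f_j\mid\mathcal G]\big)\Big\|_1=o(NL/h).$$

*Proof.* Given $\mathcal G'$, the sum is a centred function of $b\,n(u')\le2NT^{u'}$ independent masks. By the Efron–Stein inequality [15], its variance is at most half the sum of the mean square changes caused by resampling one mask.

Resampling the mask of a newborn affects only the genes that descend from it. Thus $\sum_j|G_{m_q}(j)-\widetilde G_{m_q}(j)|$, where the tilde denotes the resampled value, is at most twice the genetic contribution of that newborn at time $m_q$. That contribution depends only on later steps, so its second moment is at most $Ch/L$ by Lemma 2(c).

The mean conditional variance is therefore at most $CNT^{u'}(L/h)^2(h/L)$. This is $o((NL/h)^2)$, because $T^{u'}/N\le T^{u'-1}=o(L/h)$. ∎

**Proof of Theorem 1.** Fix $\eta\in(0,1/4)$, and put $m_0=n(\eta)$ and $m_1=n(1-\eta)$. In this proof the constants $C$ do not depend on $\eta$.

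*(i)* For $m_1\le m\le n$, the difference $G_m-G_{m_1}$ vanishes on $\{G_{m_1}=0\}$. Lemma 2(c), Lemma 3 and Cauchy–Schwarz therefore give
$$\|G_m-G_{m_1}\|_1\le C\sqrt\eta+o(1).\tag{7}$$
Since $z\le CL/h$, replacing $G_n$ by $G_{m_1}$ costs at most $(C\sqrt\eta+o(1))L/h$.

By Proposition 1, we may next replace $\mathbb E[e^{-zG_{m_1}}\mid\mathcal G]$ by $\mathbb E[e^{-z'G_{m_0}}\mid\mathcal G]$, where $z'=\psi_{(1-2\eta)\tau}(z)$. Expand the exponential around $M_{m_0}=\mathbb E[G_{m_0}\mid\mathcal G]$. Lemma 2(c) gives
$$\big\|\mathbb E[e^{-z'G_{m_0}}\mid\mathcal G]-e^{-z'M_{m_0}}\big\|_1\le\tfrac12z^2\,\mathbb E(G_{m_0}-M_{m_0})^2\le(C\eta+o(1))\,L/h.\tag{8}$$
Finally, $|z'-\psi_\tau(z)|\le2\eta\tau z^2\le C\eta L/h$, and $\|M_n-M_{m_0}\|_1\to0$ by Lemma 2(d). The total error is at most $(C\sqrt\eta+o(1))L/h$. Letting $\eta\to0$ proves (i).

*(ii)* By (i) and exchangeability, it suffices to bound
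$$\sum_jw_j\big(e^{-zG_n(j)}-\mathbb E[e^{-zG_n(j)}\mid\mathcal G]\big).$$
By (7), replacing $n$ by $m_1$ costs at most $(C\sqrt\eta+o(1))NL/h$. We apply Lemma 6 and let $\eta\to0$.

*(iii)* We first prove that
$$\mathbb P(G_n>0)\le\mathbb E\big(1-e^{-M_n/\tau}\big)+o(L/h).\tag{9}$$
Cut the sets $S_{m_1}(i)$ into intervals of length at most $1/2$. By Lemma 3, this takes at most $CLT^{1-\eta}$ pieces on average. If $G_n>0$, some piece has descendants $\lfloor T/(2\varepsilon)\rfloor$ steps later. By Lemma 3 again, a piece of length $\ell$ does so with conditional probability at most
$$CT^{\eta/2-1}+\frac{C\ell}{\eta h},$$
as one sees by distinguishing whether or not $\ell\le T^{\eta/2-1}$. Consequently
$$\mathbb P(G_n>0)\le\mathbb E\min\Big(1,\frac{CX_{m_1}}{\eta h}\Big)+CLT^{-\eta/2}.$$

Take $z=\kappa L/h$, where $\kappa>0$ is a constant. By concavity, the minimum is at most $(1-e^{-zG_{m_1}})/(1-e^{-\kappa\eta/C})$. Apply (i) at time $m_1$, whose parameter lies in $[(1-\eta)\tau,\tau]$. With concavity and Lemma 2(d), this gives
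$$\mathbb E(1-e^{-zG_{m_1}})\le\mathbb E\big(1-e^{-M_{m_1}/((1-\eta)\tau)}\big)+o(L/h)\le\frac{\mathbb E(1-e^{-M_n/\tau})}{1-\eta}+o(L/h).$$
Since $\mathbb E(1-e^{-M_n/\tau})\le1/\tau\le2L/h$, letting $\kappa\to\infty$ and then $\eta\to0$ proves (9).

Keep $z=\kappa L/h$. We have
$$\big\|e^{-M_n\psi_\tau(z)}-e^{-M_n/\tau}\big\|_1\le\frac1\tau-\psi_\tau(z)=\frac1{\tau(1+\kappa\sigma^2)}.$$
The variable $e^{-zG_n}-\mathbf 1_{\{G_n=0\}}$ is nonnegative. By (i) and (9), its mean obeys the same bound, up to $o(L/h)$. Letting $\kappa\to\infty$ transfers (i) and (ii) to $z=\infty$. ∎

**Proof of Theorem 2.** We take $n=\infty$, so that $T=N$ and $L$ is of order $h$. Choose $\eta$ so small that every $u_q<1$ lies in $(\eta,1-\eta)$. Replace each $u_q\ge1$ by $1-\eta$. This changes both sides by at most $C\sqrt\eta+o(1)$, by (7) and the identity $\mathbb E(Y_1-Y_{1-\eta})^2=2\tau\eta$.

For $l=1$, apply Proposition 1 repeatedly, from the last time to the first and then down to time $n(\eta)$. At each application, $\Xi$ is the product of the factors at earlier times. The exponents follow the same recursion as for the diffusion, which satisfies
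$$\mathbb E[e^{-zY_{u'}}\mid Y_u]=\exp\big(-Y_u\,\psi_{(u'-u)\tau}(z)\big).$$
As in (8) and the lines following it, the remaining period $[0,n(\eta)]$ produces an error of at most $C\eta+o(1)$.

It remains to factorize over founders. For $s\le l$ and $j\in I$, put
$$f_s(j)=\exp\Big(-\sum_qz_{sq}G_{n(u_q)}(j)\Big),\qquad e_s(j)=f_s(j)-\mathbb E[f_s(j)\mid\mathcal G].$$
Define $e_s'(j)$ in the same way from independent masks on the same pedigree. For nonempty $U\subset\{1,\dots,l\}$,
$$\sum_{(j_s)\in I^U}\mathbb E\Big[\prod_{s\in U}e_s(j_s)\,\Big|\,\mathcal G\Big]^2=\mathbb E\Big[\prod_{s\in U}\sum_je_s(j)e_s'(j)\,\Big|\,\mathcal G\Big].$$
Each factor on the right is bounded by $N$. It is also $o(N)$ in $L^1$, by Lemma 6 with $w_j=e_s'(j)$. So the right side has mean $o(N^{|U|})$.

On the left, all terms with distinct indices have the same mean. Hence $\mathbb E[\prod_{s\in U}e_s(s)\mid\mathcal G]\to0$ in $L^2$. Expanding $\prod_sf_s(s)$ around the conditional means gives the factorization, and we let $\eta\to0$. ∎

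**Proof of Corollaries 1 and 2.** In each model there is a variable $W$ of mean $1$ with the following two properties.

* $(M_n(1),M_n(2))$ converges in law to two independent copies of $W$.
* The probability that founder $1$ is a pedigree ancestor is at most $\mathbb P(W>0)+o(1)$.

In the Moran model, Corollary 1 of [7] states that $(M_\infty(1),M_\infty(2))$ converges to two independent variables, each equal to $0$ with probability $1/2$ and otherwise exponential with mean $2$. Lemma 2(d) transfers this to $M_n$. Over a bounded number of generations, the number of descendants of a founder converges to a birth and death process with rates $2$ and $1$. Its survival probability is $1/2$, which gives the second property.

In the Wright–Fisher model, the descendants of two founders over a fixed number of generations converge to independent Poisson(2) Galton–Watson trees. Indeed, family sizes are asymptotically independent and Poisson, and two given genomes are paired with probability $1/(N-1)$; compare [14, Lemma 5]. Lemma 2(d) then gives the first property. The second holds because $W>0$ almost surely on survival [1, Chapter I].

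Let $\varphi$ be the Laplace transform of $W$ in either model. By exchangeability, the empirical law of the $M_n(j)$ converges in probability to the law of $W$. Both have mean $1$, so the convergence holds in Wasserstein distance. The functions $x\mapsto(1-e^{-sx})/s$ are $1$-Lipschitz, and Theorem 1(ii) therefore gives, in probability,
$$\frac1N\sum_j\big(1-e^{-zG_n(j)}\big)=1-\varphi(\psi_\tau(z))+o\Big(\frac1{1+\tau}\Big).\tag{10}$$

The number of pedigree ancestors is at least $\sum_j(1-e^{-sM_n(j)})$ for every $s$, and its mean is at most $N(\mathbb P(W>0)+o(1))$. It is therefore equivalent in probability to $N\,\mathbb P(W>0)$.

We claim that, in probability,
$$K_n\sim N\big(1-\varphi(1/\tau)\big).\tag{11}$$
If $\liminf\tau>0$, take $z=\infty$ in (10), and note that $1-\varphi(1/\tau)\ge c/(1+\tau)$. If $\tau\to0$, then (10) with large fixed $z$ gives the lower bound, and the number of pedigree ancestors gives the upper bound. The general case follows by taking subsequences.

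In the Moran model, $1-\varphi(s)=s/(1+2s)$ and $\tau=2\log T/L$. Then (11) reads $K_n\sim N/(2+\tau)$, which gives the first two assertions of Corollary 1. Taking $z=\theta/(2+\tau)$ in (10), we get
$$\frac1{K_n}\sum_j\big(1-e^{-\theta G_n(j)/(2+\tau)}\big)\longrightarrow\frac\theta{1+\theta}$$
for every $\theta>0$. This is the third assertion.

For Corollary 2, take as founders the $N=2N'$ gametes that form generation $1$. The $K_n$ genetic ancestors among them choose their diploid parents uniformly and independently. Given $K_n$, the number of distinct parents has mean $N'(1-(1-1/N')^{K_n})$, and its variance is at most its mean. By (11), this number is equivalent in probability to
$$N'\big(1-e^{-2(1-\varphi(1/\tau))}\big)=N'\big(1-\varphi(2/\tau)\big).$$
The same argument gives $N'(1-\varphi(\infty))$ pedigree ancestors. We conclude using $\tau\sim\log(t\wedge N')/L$ and the concavity of $1-\varphi$. ∎

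## Appendix A. Two-locus moments

We prove Lemma 2. The starting point is the classical geometric decay of mean linkage disequilibrium [12]. Fix $x$ and $x'$, and set
$$p_n=\frac{Z_n(x,x')}N,\qquad q_n=\frac{Z_n(x)Z_n(x')-Z_n(x,x')}{N(N-1)}.$$
Then $D_n=N(p_n-q_n)$ and $D_0=1$.

Go back one step. Two genes at $x$ and $x'$ in the same individual come from distinct individuals with probability $\varepsilon r$. Two genes in distinct individuals come from the same one with probability
$$\mathbb E[\omega_1(\omega_1-1)]/(N-1)=\varepsilon\gamma .$$
This does not depend on the loci, because distinct newborns have independent masks. By invariance under permutations,
$$\mathbb E[p_{n+1}-p_n\mid\mathcal F_n]=-\varepsilon r(p_n-q_n),\qquad\mathbb E[q_{n+1}-q_n\mid\mathcal F_n]=\varepsilon\gamma(p_n-q_n).$$
Therefore $\mathbb E[D_{n+1}\mid\mathcal F_n]=\rho D_n$, and
$$\mathbb E[Z_{n+1}(x)Z_{n+1}(x')\mid\mathcal F_n]=Z_n(x)Z_n(x')+\varepsilon(\sigma^2-r)D_n .$$
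Summing over steps and integrating over loci gives (a). We also obtain
$$\mathbb EZ_n(x,x')=\frac{\gamma+r\rho^n}{r+\gamma},\qquad\mathbb E[Z_n(x)Z_n(x')]=1+v_n(r).\tag{12}$$
Part (b) follows, since $0\le\rho^n\le e^{-rt}$, $1-\rho^n\le(r+\gamma)t$, and $|D_n-Z_n(x,x')|\le Z_n(x)Z_n(x')/(N-1)$.

Now run two independent families of masks on the same pedigree, and follow one locus in each. The same computation applies with $r=1/2$. Thus $\mathbb EM_n^2=1+v_n(1/2)$, and $\mathbb E\sum_iA_n(i,1)^2$ is given by the first formula of (12) at $r=1/2$. This proves (d).

For (c), we have
$$\mathbb EX_n^2=L^2+\iint v_n(r),\qquad\mathbb E(X_n-X_m)^2=\iint\rho^mv_{n-m}(r).$$
The first and third bounds follow from (1) and $v_n(r)\le C\min(T_n,1/r)$. Moreover, by Lemma 1,
$$\mathbb E(X_n-LM_n)^2=\iint\big(v_n(r)-v_n(1/2)\big).$$
The pairs with $d\le1$ contribute at most $CL\log(2+T_n)$. The function $v_n(r)=\varepsilon(\sigma^2-r)\sum_{k<n}\rho^k$ is Lipschitz on $[c_0,1/2]$, uniformly in $n$ and $N$. The other pairs therefore contribute at most $CL\int_0^\infty(\frac12-r)\le CL$. The case $n=\infty$ follows by bounded convergence.

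For (e), we drop the index $n$ and condition on $\mathcal F_n$. The $y_i$ are exchangeable and sum to $0$, and $\mathbb Ey_1^2+\mathbb Ey_1^4\le C\varepsilon$. In particular $\mathbb Ey_1y_2=-\mathbb Ey_1^2/(N-1)$, which gives the first bound. Multiplying $\sum_i y_i=0$ by monomials of degree three gives
$$|\mathbb Ey_1^3y_2|+|\mathbb Ey_1^2y_2y_3|\le C\varepsilon/N,\qquad|\mathbb Ey_1y_2y_3y_4|\le C\varepsilon/N^2 .$$
Also $\mathbb Ey_1^2y_2^2\le C\varepsilon$ and $(\sum_ia_i)^2\le NQ$. Expanding the fourth power yields $\mathbb E(\sum_ia_iy_i)^4\le C\varepsilon Q^2$.

Given the step, $\Delta-\sum_ia_iy_i$ is a sum of independent centred variables, one per newborn. The variable of a newborn with parents $i,i'$ is bounded by $(a_i+a_{i'})/2$. The conditional second moment of the sum is therefore at most $\frac12\sum_i\nu_ia_i^2$, and its conditional fourth moment is at most
$$3\Big(\frac12\sum_i\nu_ia_i^2\Big)^2\le Q\sum_i\nu_i^2a_i^2 .$$
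Taking expectations completes the proof. ∎

## Appendix B. Survival of a block of genome

We prove Lemma 3. Inequality (13) below is a finite-population counterpart of the survival equation of [2].

Let $K_n(J)$ be the number of founders with descendants at some locus of $J$ at time $n$. The probability to be bounded is $U_n(J)=\mathbb EK_n(J)/N$.

We first check that $k$ genes in distinct individuals come from at most $k-c\varepsilon k(k-1)/N$ distinct individuals one step earlier, on average. As in Appendix A, the loci play no role, and we may treat the $k$ individuals as a uniform sample. For each $i$ with $\omega_i\ge2$, single out two of its copies. Each such pair that lies in the sample lowers the number of sources by at least one. The mean loss is therefore at least $\mathbb P(\omega_1\ge2)\,k(k-1)/N$. By Cauchy–Schwarz,
$$\mathbb P(\omega_1\ge2)\ge\frac{(\mathbb E[\omega_1(\omega_1-1)])^2}{\mathbb E[\omega_1^2(\omega_1-1)^2]}\ge\frac{(\varepsilon/2)^2}{4C_0\varepsilon}.$$
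This proves the claim, and we may take $c\le1/8$.

For an individual $i$ of time $1$, let $J_i\subset J$ be the set of loci of $J$ at which it has descendants at time $n+1$. These sets are independent of the first step, and the number of nonempty ones is distributed as $K_n(J)$. A founder counted by $K_{n+1}(J)$ is of one of two kinds:

* the source of the leftmost gene of some $J_i$;
* the other parent of a newborn $i$ that has a crossover in the convex hull of $J_i$.

The first kind is controlled by the claim. The mean number of the second kind is at most $\varepsilon$ times the mean total length of these hulls.

Cut $J$ at a point $x$ into $J_x^-$ and $J_x^+$. The number of sets $J_i$ that meet both parts has the law of $K_n(J_x^-)+K_n(J_x^+)-K_n(J)$. Integrating over $x$ gives the mean total length of the hulls. With Jensen's inequality, we obtain
$$U_{n+1}(J)\le(1-\varepsilon\ell)U_n(J)-c\varepsilon U_n(J)\Big(U_n(J)-\frac1N\Big)+\varepsilon\int_J\big(U_n(J_x^-)+U_n(J_x^+)\big)dx.\tag{13}$$
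For $\ell\le1/2$, the right side is nondecreasing in $U_n(J)$ on $[0,2]$.

Let $\chi(s)=1+s/\log(e+s)$, which is increasing. Integration by parts gives
$$2\int_0^s\chi-s\chi(s)=s+\int_0^s\frac{x^2\,dx}{(e+x)\log^2(e+x)}\le C_1\chi(s)^2 .$$
Choose $\Theta\ge2$ with $c\Theta/2\ge C_1+1$, and put $\overline U(t,\ell)=\Theta\chi(\ell t)/t$. We show by induction on $n$ that $U_n(J)\le\overline U(t,\ell)$ whenever $0<t=\varepsilon n\le N$ and $\ell\le1/2$.

The bound at time $t+\varepsilon$ is trivial if $\overline U(t+\varepsilon,\ell)\ge1$, which is the case when $t+\varepsilon\le\Theta$. Otherwise $t>1$ and $2/N\le\overline U(t,\ell)\le2$. We may then substitute $\overline U$ in (13). With $s=\ell t$, this gives
$$U_{n+1}(J)\le\overline U(t,\ell)+\frac{\varepsilon\Theta}{t^2}\Big(C_1-\frac{c\Theta}2\Big)\chi(s)^2\le\Theta\chi(s)\Big(\frac1t-\frac\varepsilon{t^2}\Big)\le\overline U(t+\varepsilon,\ell).$$
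This proves the first assertion of the lemma. The second follows by covering $\Gamma$ with at most $CL$ intervals of length at most $1/2$, since $\mathbb P(G_n>0)$ is nonincreasing in $n$.

Finally, call a *junction* a point of an individual's genome at which the founder of origin changes. A junction in a newborn is either one of its crossovers or a copy of a parental junction. Each existing junction leaves on average at most one copy per step. The mean number of junctions in the population therefore grows by at most $bL$ per step, and is at most $NLt$ at time $n$. There are at most $L/\ell_0$ chromosomes. By symmetry between founders, the mean number of intervals carrying the material of founder $1$ is at most $L/\ell_0+Lt$. ∎
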